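# Sublogarithmic competitiveness for the Bipartite Matching with Delays problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the bounds for online Min-cost Bipartite Perfect Matching with Delays (MBPMD). For $m$ requests, the best previous competitive ratio was $O(\log m)$, and the known lower bound is $\Omega(\sqrt{\log m/\log\log m})$. We give a deterministic $O(\frac{\log m}{\log\log m})$-competitive algorithm for all metric spaces. In terms of the spread $\Delta$ of the metric, we prove the tight bound $\Theta(\frac{\log\Delta}{\log\log\Delta})$, for both deterministic and randomized algorithms. For every normed space of fixed dimension, we give a randomized $O(\sqrt{\log m})$-competitive algorithm. This is optimal up to a factor of $O(\sqrt{\log\log m})$.

**Keywords:** Online Algorithm, Matching with Delays, Network Flow

## 1 Introduction

Many markets pair participants of two kinds who arrive over time, such as drivers and passengers, or donors and patients. A participant who waits may get a closer partner, but waiting has a price. Emek, Kutten and Wattenhofer [12] introduced matching with delays to model this tradeoff. We study its bipartite version [6, 7].

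**The MBPMD problem.** The input consists of $m$ requests in a metric space $(X,\rho)$. Each request has a location, a nonnegative arrival time and a sign, and half of the requests are positive. Every positive request must be matched with a distinct negative one. Matching requests that arrived at $(x,t)$ and $(x',t')$, at a time $\tau\ge\max\{t,t'\}$, costs
$$\rho(x,x')+(\tau-t)+(\tau-t').$$
Let OPT be the minimum total cost.

**The online version.** A request is revealed when it arrives, and a match cannot be undone. Randomized algorithms face an oblivious adversary. Competitive ratios are expressed in terms of $m$, of $n=|X|$, or of the *spread* $\Delta$, the ratio of the largest distance to the smallest nonzero one.

**Related works.** Tree embeddings yield randomized $O(\log n)$-competitive algorithms [6, 7]. Ashlagi et al. [6] proved a randomized lower bound of $\Omega(\sqrt{\log n/\log\log n})$ for $n$ equally spaced points on a line. Their inputs have $O(n)$ requests, so the bound also holds in terms of $m$ (see [10]).

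Deterministic ratios went from $O(m)$ [10] and $O(m^{0.59})$ [8], through $\tilde O(\sqrt m)$ on the line [16], to the recent $O(\log m)$ of Kuo [17]. Thus the upper bounds remained roughly the square of the lower bound.

For the non-bipartite problem, the lower bound on the line is $\Omega(\log m/\log\log m)$ [6]. Deterministic upper bounds of $O(\log^5m)$ and $O(\log m)$ appear in [11] and [1].

**On the relation between this paper and [15].** Kantor and Kutten [15], building on [14], solved the online Rectilinear Steiner Arborescence problem in two stages. They first designed a constant-competitive *pseudo online* algorithm, which may act in the past. They then made it online using a hierarchy of intervals of lengths $\delta^j$. One part of the resulting cost grows with $\delta$, and the other grows with the number of levels. We adopt this plan, as well as their use of rapidly growing guesses for unknown parameters.

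Here, each level has its own pseudo online solution, which reaches a bounded distance into the past. Such a solution leaves some imbalances, called *defects*, for the next level. The main difficulty is to show that a typical level leaves few defects. We achieve this by *tilting* the cost function.

Several ingredients have precedents:

- Recomputing over geometrically growing windows goes back to Bentley and Saxe [9].
- Breaking ties by a linear perturbation appears in [3, 13].
- Comparing local minimizers through the change of an energy across scales is used in homogenization [4].
- Randomly shifted grids are used as in [5].
- Storing edges until they connect two requests follows [7], and the phases of our lower bound follow [6, 7].

**Our contributions.**

1. On metrics of spread at most $\Delta$, the optimal competitive ratio is $\Theta(\frac{\log\Delta}{\log\log\Delta})$. The upper bound is deterministic, and the lower bound allows randomization (Theorems 4.2 and 6.1).
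2. There is a deterministic $O(\frac{\log m}{\log\log m})$-competitive algorithm that knows neither the metric nor $m$ in advance (Theorem 5.2). To our knowledge, this is the first sublogarithmic bound for general metrics.
3. In every normed space of fixed dimension there is a randomized $O(\sqrt{\log m})$-competitive algorithm (Theorem 5.4). This determines the ratio in these spaces up to a factor of $O(\sqrt{\log\log m})$. It also shows that the bipartite problem is strictly easier there than the non-bipartite one.

For general metrics, we narrow the gap in terms of $m$ but do not close it. In terms of $n$, we improve on $O(\log n)$ when $m$ or $\Delta$ is polynomial in $n$.

**Paper structure.** Section 2 restates the problem in terms of flows. Section 3 presents the pseudo online algorithm, and Section 4 makes it online. Section 5 gives the bounds in terms of $m$. Section 6 proves the lower bound.

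## 2 Preliminaries

**Flows in space×time.** We picture $X\times\mathbb R$ with time increasing upward. A *move* is a horizontal segment from $(x,t)$ to $(x',t)$, and has length $\rho(x,x')$. A *vertical segment* from $(x,t)$ to $(x,t')$ has length $|t-t'|$. A *flow* $Z$ is a finite integer combination of segments. Reversing a segment changes its sign, and a vertical segment equals the sum of its parts.

The *load* $s_Z(t)\in\mathbb Z^X$ gives the net number of upward segments at each point just after time $t$. For an integer vector $s$, let $|s|$ be its $\ell_1$ norm and $\operatorname{net}s$ the sum of its entries. The *length* $\|Z\|$ is the total length of the moves, after cancellations, plus $\int|s_Z(t)|\,dt$.

Each segment contributes $+1$ at its tail and $-1$ at its head to the divergence $\operatorname{div}Z$. The *demand* $D$ places the sign of each request at its location and arrival time. The *defect* of $Z$ is $D-\operatorname{div}Z$, and $Z$ is *exact* if its defect is zero. The load of an exact flow is determined by its moves:
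$$s_Z(t)=\sum_{\text{requests up to }t}(\text{sign})\,\mathbf 1_{\text{location}}\;-\sum_{\text{moves }x\to x'\text{ up to }t}(\mathbf 1_x-\mathbf 1_{x'}).\tag{1}$$

**Conformal decompositions.** An integer flow on a finite graph is a sum of unit cycles and unit paths that use each edge only in the direction of the flow. The paths lead from vertices of positive divergence to vertices of negative divergence [2]. We call this a *conformal* decomposition. It shows that OPT is the minimum length of an exact flow.

**Online and pseudo online flows.** A flow produced by an algorithm has *lag* $L$ if its moves at each time $t$ are determined by the requests that arrive by time $t+L$, and by the algorithm's random choices. Producing it amounts to acting up to $L$ time units in the past. A flow of lag $0$ is *online*.

**Lemma 2.1.** *An exact online flow $Z$ yields an online matching of cost at most $\|Z\|$.*

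*Proof.* Store each move as a directed edge when it is made. Whenever a stored path, possibly empty, leads from a pending positive request to a pending negative one, match them and delete the path. The distances paid total at most the length of the moves.

Let $p$ be the signed vector of pending requests. By (1), we always have $p=s_Z+\sum_{\text{stored }x\to x'}(\mathbf 1_x-\mathbf 1_{x'})$. When no further match is possible, let $S$ be the set of points reachable from pending positive requests. No stored edge leaves $S$, and $S$ contains no pending negative request. Hence the number of pending positive requests is $p(S)\le s_Z(S)$. This is at most the sum of the positive entries of $s_Z$.

A symmetric argument applies to the negative requests. So at most $|s_Z(t)|$ requests wait at time $t$. ∎

## 3 Algorithm Tilt, a pseudo online algorithm

In Sections 3 and 4, all nonzero distances lie in $[1,\Delta]$, after scaling space and time by the same factor. Fix an even integer $\delta\ge4$. For each level $j\ge0$, put
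$$H_j=\delta^j/16,\qquad \eta=\frac1{2\delta},\qquad \varepsilon_j=(j\bmod\delta)\,\eta .$$

Intuitively, level $j$ solves the problem in overlapping time windows of length $\Theta(H_j)$ and glues the solutions together. A long alternating chain of requests can be matched in two ways of nearly equal cost. If neighboring windows choose differently, a defect results. To make them agree, we make holding a positive unit slightly cheaper than holding a negative one.

**Local flows.** A *window* is a time interval $W=(a,b]$. A *local flow* $A$ on $W$ consists of an arbitrary finitely supported initial load $s(a)$ and finitely many moves at times in $W$. The load then changes with the requests and moves as in (1). The final load $s(b)$ is unconstrained.

We also view $A$ as a flow on a finite graph whose vertices are the relevant pairs $(x,t)$. An *entry port* is attached to each $(x,a)$ and an *exit port* to each $(x,b)$, by edges of length zero. These edges carry the initial and final loads. The divergence is prescribed everywhere except at the ports.

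For $|\varepsilon|\le\frac12$, the *tilted cost* of $A$ is
$$c_\varepsilon(A)=\|A\|-\varepsilon\int_a^b\operatorname{net}s(t)\,dt .$$
It lies between $\frac12\|A\|$ and $\frac32\|A\|$. Let $F_\varepsilon(W)$ be its minimum over the local flows on $W$.

**Observation 3.1.**

*(a) The minimum is attained by a flow that joins some pairs of requests directly and connects every other request vertically to time $a$ or time $b$.*

*(b) If $W$ is partitioned into windows $W_i$, then $F_\varepsilon(W)\ge\sum_iF_\varepsilon(W_i)$.*

*(c) For any partition of the time axis into windows, $F(\varepsilon)=\sum_WF_\varepsilon(W)$ satisfies*
$$0\le F(\varepsilon)\le\tfrac32\,\mathrm{OPT},\qquad |F(\varepsilon)-F(\varepsilon')|\le3|\varepsilon-\varepsilon'|\,\mathrm{OPT}.$$

*Proof.* For (a), decompose a local flow conformally and delete the cycles and the port-to-port paths. Replace each remaining path by a direct route with the same starting and ending times. Neither step increases the tilted cost, and only finitely many flows of the stated form need be considered.

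For (b), restrict an optimal local flow to the smaller windows. For (c), restricting an optimal exact flow gives the upper bound. Also, the $\varepsilon$-optimal local flows have total length at most $2F(\varepsilon)\le3\,\mathrm{OPT}$. Evaluating them at $\varepsilon'$ gives the last inequality. ∎

We always choose minimizers of the form in (a), by a fixed rule. They use only locations requested in the window.

**The algorithm.** Level $j$ has *cuts* $\tau^j_i$, for $i\in\mathbb Z$, with $\tau^0_i=2iH_0$. Its windows are $W_i=(\tau^j_i,\tau^j_{i+1}]$. At level $j$, Algorithm Tilt does the following.

- **(T1)** Compute a local flow $N_i$ on $W_{i-1}\cup W_i$ that minimizes $c_{\varepsilon_j}$.
- **(T2)** On $W_i$, decompose $N_{i+1}-N_i$ conformally into cycles and port-to-port paths. Let $C_i$ be $N_i|_{W_i}$ plus those paths that have both ends at exit ports. Output $Z_j=\sum_iC_i$.
- **(T3)** Define the *interaction* at cut $i$ as
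$$I_i=F_{\varepsilon_j}(W_{i-1}\cup W_i)-F_{\varepsilon_j}(W_{i-1})-F_{\varepsilon_j}(W_i)\ge0 .$$
Let $\tau^{j+1}_i$ be the earliest cut of minimum interaction among the $\tau^j_{i'}$ with $i\delta\le i'<i\delta+\delta/2$.

By induction, $\tau^j_i\in[2iH_j,(2i+1)H_j]$. In particular, every window of level $j$ has length at least $H_j$. Let $U_j$ denote the defect of $Z_j$.

### 3.1 Analysis of Tilt

Call a path in (T2) *crossing* if it has one end at an entry port and the other at an exit port. Let $\chi_i$ be the number of crossing paths on $W_i$.

The initial load of $C_i$ is that of $N_i$ at $\tau^j_i$. Its final load differs from the load of $N_{i+1}$ at $\tau^j_{i+1}$ only by the ends of the crossing paths. The latter load is the initial load of $C_{i+1}$. Hence $U_j$ is supported at the cuts, and
$$|U_j|\le\sum_i\chi_i.\tag{2}$$

#### 3.1.1 Overview of the analysis of the defects

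Suppose that $W_i$ has many crossing paths. Exchanging them between $N_i$ and $N_{i+1}$ produces one flow that is good for a slightly larger tilt, and another that is good for a slightly smaller tilt. So either one of $N_i,N_{i+1}$ is far from optimal on $W_i$, or $F_\varepsilon(W_i)$ bends sharply near $\varepsilon_j$.

The first possibility makes the sum of the local optima grow from this level to the next, and its total growth is $O(\mathrm{OPT})$. The second possibility cannot occur at many different tilts.

#### 3.1.2 Formal analysis of the defects

We state the exchange argument for general graphs, since it is needed again in Section 5. Consider a finite graph with designated ports and a prescribed divergence at the other vertices. Call an integer flow *feasible* if it has this divergence. For a function $g$ on the vertices, let
$$\Phi(A)=\sum_eA_e\bigl(g(\text{head }e)-g(\text{tail }e)\bigr).$$
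The *rise* of a path is the value of $g$ at its end minus the value at its start.

**Lemma 3.2.** *Let $c$ be a sum of convex functions of the individual edge flows, and let $\eta>0$. Suppose that $c-\eta\Phi\ge F^+$ and $c+\eta\Phi\ge F^-$ on all feasible flows. For feasible $A$ and $A'$, the paths $P$ in any conformal decomposition of $A'-A$ satisfy*
$$\eta\sum_P|\operatorname{rise}(P)|\le c(A)+c(A')-F^+-F^-.$$

*Proof.* Let $A^+$ be $A$ plus the paths of positive rise. Let $A^-$ be $A$ plus all the other paths and the cycles. Both flows are feasible.

On every edge, their values lie between those of $A$ and $A'$, and $A^++A^-=A+A'$. By convexity, $c(A^+)+c(A^-)\le c(A)+c(A')$. Moreover, $\Phi(A^+)-\Phi(A^-)=\sum_P|\operatorname{rise}(P)|$. Now add the inequalities $F^+\le c(A^+)-\eta\Phi(A^+)$ and $F^-\le c(A^-)+\eta\Phi(A^-)$. ∎

Let $F_j(\varepsilon)$ be the sum of $F_\varepsilon(W)$ over the windows of level $j$. The partitions are nested, so $F_j(\varepsilon)$ is nondecreasing in $j$ for every $\varepsilon$.

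**Lemma 3.3.** *At level $j$, we have $\sum_iI_i\le4\bigl(F_{j+1}(\varepsilon_j)-F_j(\varepsilon_j)\bigr)$.*

*Proof.* Consider the even indices $i$ whose cuts are not selected in (T3). The windows $W_{i-1}\cup W_i$ are disjoint, and each lies inside one window of level $j+1$. By Observation 3.1(b), their interactions sum to at most $F_{j+1}(\varepsilon_j)-F_j(\varepsilon_j)$. The same holds for the unselected odd indices.

Each selected cut has minimum interaction in its own group of at least two candidates. So the selected cuts contribute no more than the unselected ones. ∎

**Lemma 3.4.** *With $\varepsilon=\varepsilon_j$,*
$$\eta H_j|U_j|\le4\bigl(F_{j+1}(\varepsilon)-F_j(\varepsilon)\bigr)+2F_j(\varepsilon)-F_j(\varepsilon+\eta)-F_j(\varepsilon-\eta).$$

*Proof.* Apply Lemma 3.2 on $W_i$, with $c=c_\varepsilon$ and with $g$ the time coordinate. Then $c\mp\eta\Phi=c_{\varepsilon\pm\eta}$, and each crossing path has absolute rise at least $H_j$. Thus
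$$\eta H_j\chi_i\le c_\varepsilon(N_i|_{W_i})+c_\varepsilon(N_{i+1}|_{W_i})-F_{\varepsilon+\eta}(W_i)-F_{\varepsilon-\eta}(W_i).$$
Summed over $i$, the first two terms on the right give
$$\sum_iF_\varepsilon(W_{i-1}\cup W_i)=2F_j(\varepsilon)+\sum_iI_i.$$
The lemma follows from (2) and Lemma 3.3. ∎

**Theorem 3.5.** *The flows of Algorithm Tilt have the following properties.*

*(P1) $Z_0$ has no moves. For every $j$, the moves of $Z_j$ and the defect $U_j$ at time $t$ are determined by time $t+6H_j$.*

*(P2) $\|Z_j\|\le6\,\mathrm{OPT}$ for every $j$.*

*(P3) If $J$ is a multiple of $\delta$, then $\sum_{j<J}H_j|U_j|\le(18\delta^2+6J/\delta)\,\mathrm{OPT}$.*

*Proof.* **(P1).** At level $0$, the windows in (T1) have length $\frac14$. Connecting two requests vertically to the boundary costs at most $\frac34$, whereas joining distinct locations costs at least $1$. So the flows $N_i$ have no moves, and neither do the flows $C_i$.

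We show by induction that $\tau_i^j$ is determined by time $(2i+2)H_j$. The interaction at cut $i'$ of level $j$ is then determined by time $(2i'+4)H_j$. For the candidates in (T3), this time is at most $(2i\delta+\delta+2)H_j\le(2i+2)H_{j+1}$, which completes the induction.

Consequently, $N_i$, $N_{i+1}$ and $C_i$ are determined by time $(2i+6)H_j$. Every $t\in W_i$ exceeds $2iH_j$, which proves (P1).

**(P2).** On each edge, $C_i$ lies between $N_i$ and $N_{i+1}$. Hence
$$\|Z_j\|\le\sum_i\|N_i\|\le2\sum_iF_{\varepsilon_j}(W_{i-1}\cup W_i).$$
Apply Observation 3.1(c) separately to the even and the odd indices.

**(P3).** Consider a block of levels $j=l+p$, where $\delta$ divides $l$ and $0\le p<\delta$. Then $\varepsilon_j=p\eta$ and $F_l\le F_j\le F_{j+1}\le F_{l+\delta}$. Put $\alpha_p=F_l(p\eta)-F_l((p-1)\eta)$. Lemma 3.4 gives
$$\eta H_j|U_j|\le6\bigl(F_{l+\delta}(p\eta)-F_l(p\eta)\bigr)+\alpha_p-\alpha_{p+1}.$$

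Within the block, the $\alpha$ terms sum to $\alpha_0-\alpha_\delta\le6\eta\,\mathrm{OPT}$, by Observation 3.1(c). For each fixed $p$, the first term telescopes over the blocks to at most $9\,\mathrm{OPT}$. Therefore
$$\eta\sum_{j<J}H_j|U_j|\le(9\delta+6\eta J/\delta)\,\mathrm{OPT}.$$
Dividing by $\eta=1/(2\delta)$ proves (P3). ∎

## 4 Algorithm Tilt$^{\rm on}$, the fully online algorithm

An online algorithm can execute a flow of lag $L$ after a delay of $L$. We do this for all the levels. When a level becomes available, it replaces the preceding one. Until then, the defects of the preceding level wait in place.

**Lemma 4.1.** *Let $0\le L_0\le\dots\le L_J$. Suppose that $Z_j$ has lag $L_j$ and defect $U_j$, and that $U_J=0$. Then there is an exact online flow of length at most*
$$L_0|D|+\|Z_0\|+\sum_{j<J}\Bigl(\|Z_{j+1}-Z_j\|+(L_{j+1}-L_j)|U_j|\Bigr).$$

*Proof.* Put $Z_{-1}=0$, $U_{-1}=D$ and $L_{-1}=0$. Let $S_j$ denote translation upward by $L_j$. For $-1\le j<J$, take the flow $S_{j+1}(Z_{j+1}-Z_j)$, together with vertical segments carrying $S_jU_j$ to $S_{j+1}U_j$. Their combined divergence is
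$$S_{j+1}(U_j-U_{j+1})+(S_jU_j-S_{j+1}U_j)=S_jU_j-S_{j+1}U_{j+1}.$$
Summing over $j$ gives $D$, so the total flow is exact. Its length is at most the stated bound. Its moves at time $t$ are those of the flows $Z_{j+1}-Z_j$ at the times $t-L_{j+1}$, and these are known at time $t$. ∎

**The last level.** Let $T$ be the first level with $H_T\ge\Delta$, and let $x_0$ be the location of the first request. Use the flows $Z_0,\dots,Z_T$ of Algorithm Tilt, and redefine $Z_{T+1}$ as follows. Start with $Z_T$ and move every unit of $U_T$ horizontally to $x_0$. The remaining defect lies at $x_0$ and sums to zero. Remove it by a vertical flow at $x_0$.

Let $Z^*$ be an optimal exact flow. At time $t$, the added vertical flow has load $\operatorname{net}s_{Z^*}(t)-\operatorname{net}s_{Z_T}(t)$. By (P2),
$$\|Z_{T+1}-Z_T\|\le H_T|U_T|+7\,\mathrm{OPT}.$$

Algorithm Tilt$^{\rm on}$ applies Lemma 4.1 with $L_0=0$, with $L_j=6H_j$ for $1\le j\le T$, and with $L_{T+1}=L_T$. These lags are valid by (P1). It then applies Lemma 2.1.

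**Analysis of the cost.** By (P2), each replacement of a level $j<T$ costs at most $12\,\mathrm{OPT}$. Each unit of $U_j$ waits for at most $6\delta H_j$. So the online flow has length at most
$$(12T+13)\,\mathrm{OPT}+6\delta\sum_{j\le T}H_j|U_j|.$$
Apply (P3) with the least multiple of $\delta$ exceeding $T$, where the levels above $T$ are those of Algorithm Tilt. The length is then $O(\log_\delta\Delta+\delta^3)\,\mathrm{OPT}$.

A larger $\delta$ means fewer replacements but longer waits. We may assume that $\Delta\ge16$. Choosing $\delta=4\lceil(\log\Delta)^{1/4}\rceil$ proves the following.

**Theorem 4.2.** *Algorithm Tilt$^{\rm on}$ deterministically produces an exact online flow of length $O(\frac{\log\Delta}{\log\log\Delta})\,\mathrm{OPT}$. Hence it is $O(\frac{\log\Delta}{\log\log\Delta})$-competitive for MBPMD.*

The algorithm needs only bounds on the smallest and largest distances. Its moves involve only locations that have already been requested.

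## 5 Algorithms in terms of the number of requests

Given bounds on $m$ and on OPT, only logarithmically many scales matter. We first show that such bounds may be assumed.

### 5.1 Removing the knowledge assumptions

Let $M$ range over the numbers $2^{2^k}$ with $k\ge k_0$, where $k_0$ is a sufficiently large constant.

**Lemma 5.1.** *Let $f$ be positive, with $f(M^2)\ge\frac43f(M)$. Suppose that for every $B>0$ and every $M$ there is an algorithm $\mathcal A(B,M)$ with the following guarantee. On inputs with at most $M$ requests and $\mathrm{OPT}\le B$, it produces an exact online flow of expected length at most $f(M)B$.*

*Then, without knowing $B$ or $M$, one can produce an exact online flow of expected length at most $(1+16f(M^*))\,\mathrm{OPT}$. Here $M^*$ is the least allowed value that is at least $2m$. The transformation adds no randomness.*

*Proof.* Let $\mathrm{opt}(t)$ be the minimum cost of a partial matching of the requests that have arrived by time $t$, where each unmatched request pays its age. This function is continuous, nondecreasing, and at most OPT. It equals OPT for large $t$.

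Make no moves as long as $\mathrm{opt}(t)$ is smaller than every nonzero distance seen so far. During this period, the optimal partial matching has no moves either. So our cost for the period is at most OPT.

Afterwards, $\mathrm{opt}(t)>0$. Let $B(t)$ be the least power of two exceeding $\mathrm{opt}(t)$. Let $M(t)$ be the least allowed value that is at least twice the number of requests so far. Follow $\mathcal A(B(t),M(t))$, simulated from the beginning of the input. When the pair changes, reverse the moves of the old algorithm and make the past moves of the new one. By (1), our load always equals that of the current algorithm.

Suppose that the pair at time $t$ is $(B,M)$. Take the partial matching defining $\mathrm{opt}(t)$. For each unmatched request, add a request of the opposite sign at the same location at time $t$. The resulting input satisfies the assumptions of $\mathcal A(B,M)$, and it agrees with the real input before $t$. So the expected cost of $\mathcal A(B,M)$ before $t$ is at most $f(M)B$.

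Including the reversal, the pair therefore costs at most $2f(M)B$. The sequence of pairs depends only on the input, and each change multiplies $f(M)B$ by at least $\frac43$. The last pair has $M=M^*$ and $B\le2\,\mathrm{OPT}$. Summing the geometric series proves the lemma. ∎

### 5.2 Arbitrary metric spaces

Given $B$ and $M$, define a metric by
$$\rho'(x,x')=\min\{\rho(x,x'),MB\}+B/M\qquad(x\ne x').$$
Its nonzero distances lie between $B/M$ and $(M^2+1)B/M$. Under $\rho'$, the optimum is at most $2B$. So Tilt$^{\rm on}$ produces a flow of $\rho'$-length $O(\frac{\log M}{\log\log M})B$.

This is less than $MB$ when $k_0$ is large. Hence no move uses a truncated distance, and the length under $\rho$ is no larger than under $\rho'$. Lemmas 5.1 and 2.1 now give the following.

**Theorem 5.2.** *There is a deterministic $O(\frac{\log m}{\log\log m})$-competitive algorithm for MBPMD in every metric space. It needs to know only the distances between requests that have arrived.*

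### 5.3 Normed spaces of fixed dimension

In $\mathbb R^d$ we can tilt in the spatial directions too. Then a replacement of one level by the next costs much less than OPT on average. In this subsection, constants may depend on $d$ and on the norm, so we may use the $\ell_1$ norm. Put $k=d+1$.

Given $B$ and $M$, scale space and time so that $B=M$. When a request arrives, connect it to a nearby lattice point at the next integer time. These connections have total length $O(M)$. From now on, $D$ and OPT refer to the rounded input in $\mathbb Z^k$. Thus $\mathrm{OPT}\le B'$ for a known $B'=O(M)$. Let $J=\lceil\log_2((M+1)B')\rceil=O(\log M)$.

**Local flows on cubes.** For a cube $R$ of lattice points, take the lattice edges incident to $R$. Cut each edge that leaves $R$ at its midpoint, and make the midpoint a port. A local flow is an integer flow on this graph with divergence $D$ at the points of $R$.

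For $a\in[-\frac12,\frac12]^k$, let $c_a(A)=\|A\|-\sum_pa_p\Phi_p(A)$. Here $\Phi_p$ is as in Lemma 3.2, with $g$ the $p$th coordinate. Let $F_a(R)$ be the minimum of $c_a$. Observation 3.1(b) and (c) hold for cubes, with the same proofs and with $\|a-a'\|_\infty$ in place of $|\varepsilon-\varepsilon'|$.

**The algorithm.** Choose $a\in[-\frac14,\frac14]^k$ and $u,v\in\{0,\dots,2^{J+2}-1\}^k$ independently and uniformly. We use the following terms.

- A *$u$-cube* of level $j$ is a cell of the grid of side $2^j$ shifted by $u$. A *$v$-cube* is defined likewise.
- A *box* of level $j$ is a cube of side $4\cdot2^j$ that is a union of level-$j$ $u$-cubes.
- A *face* $f$ of level $j$ is the set of edges between two adjacent level-$j$ $v$-cubes. We write $A(f)$ for the total flow of $A$ through $f$ in the positive direction.

For the levels $0\le j\le J$, the algorithm does the following.

- **(G1)** For every box $R$, compute a local flow $N_R$ minimizing $c_a$.
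- **(G2)** For each $v$-cube $Q$, choose a box $R(Q)$ of the same level that contains $Q$ and its $3^k-1$ neighbors. For each face $f$ leaving $Q$ in a positive direction, set $V_j(f)=N_{R(Q)}(f)$. Let $U_j(Q)$ be $D(Q)$ minus the net outflow of $V_j$ from $Q$.
- **(G3)** Let $Z_0$ be the lattice flow with values $V_0$. For $j<J$, obtain $Z_{j+1}$ from $Z_j$ by adding two kinds of shortest lattice paths. First, send $U_j(Q)$ units from the lowest corner of each level-$j$ $v$-cube $Q$ to that of its parent. Second, for each face $f$ of level $j+1$, send $V_{j+1}(f)-\sum_{f'\subset f}V_j(f')$ units between the lowest corners of its two cubes, in the positive direction.
- **(G4)** Let $Z_{J+1}$ be an optimal exact flow, computed as described below.

By induction, the defect of $Z_j$ consists of the values $U_j(Q)$, placed at the lowest corners. The flow $Z_j$ has lag $L_j=C2^j$ for a constant $C\ge1$. Also, $\|Z_0\|=O(\mathrm{OPT})$, by Observation 3.1(c) applied to the $4^k$ partitions formed by the boxes of level $0$.

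For (G4), link two requests if their distance in space×time is at most $B'$. An optimal matching stays within the resulting components. Each component spans at most $MB'$ time units, and is known to be complete $B'$ time units after its last request. Solving each component separately therefore gives a flow of lag $L_{J+1}=L_J$.

**Disagreements.** For $j<J$, let $\mathrm{err}_j$ be the sum of $|N_R(f)-N_{R'}(f)|$ over all triples $(R,R',f)$ satisfying three conditions:

- $R$ and $R'$ are boxes of level $j$ or $j+1$;
- $f$ is a face of level $j$;
- all endpoints of the edges of $f$ lie in $R\cap R'$.

The net outflow of $N_{R(Q)}$ from $Q$ is $D(Q)$. So each $U_j(Q)$ is a signed sum of such differences. The same is true of each quantity $V_{j+1}(f)-\sum_{f'\subset f}V_j(f')$. Each triple is used $O(1)$ times. Hence
$$|U_j|=O(\mathrm{err}_j),\qquad\|Z_{j+1}-Z_j\|=O(2^j\,\mathrm{err}_j).\tag{3}$$

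**Lemma 5.3.** $\sum_{j<J}2^j\,\mathbb E[\mathrm{err}_j]=O(\sqrt J)\,\mathrm{OPT}$.

*Proof.* Fix $a$, $u$, $j$ and a pair $R,R'$. Let $Y=N_R-N_{R'}$ on $R\cap R'$. This set is a union of level-$j$ $u$-cubes, and $Y$ has zero divergence at its points.

**Straightening.** For $i\le j$, decompose $Y$ conformally inside each level-$i$ $u$-cube $K\subseteq R\cap R'$. Delete the cycles, and replace each path by a shortest path inside $K$ between the same ports. Call the resulting flow $Y^i$. Note that $Y^0=Y$.

Distinct ports are at distance at least $1$, and the new path is at most $2$ longer than the distance between its ports. So its length is at most three times that distance. Put $\theta=1/(4\sqrt J)$. Applying Lemma 3.2 to each coordinate gives
$$\|Y^i|_K\|\le\frac3\theta\sum_{p=1}^k\Bigl(c_a(N_R|_K)+c_a(N_{R'}|_K)-F_{a+\theta e_p}(K)-F_{a-\theta e_p}(K)\Bigr).\tag{4}$$

**Averaging over $v$.** For $i<j$, the flow $Y^{i+1}-Y^i$ is a sum of circulations, one inside each $u$-cube $K$ of level $i+1$. A circulation has zero flow through any complete cross-section of $K$. So an edge of $K$ contributes to the flow through a level-$j$ face only when two events occur. The $v$-grid must cut that edge, and it must also cut $K$ in another direction.

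These events are independent, and their probabilities are $2^{-j}$ and at most $k2^{i+1-j}$. For $Y^j$ we use only the first event. Since $Y=Y^j-\sum_{i<j}(Y^{i+1}-Y^i)$, summing over the faces counted for this pair gives
$$2^j\,\mathbb E_v\sum_f|Y(f)|=O\Bigl(\sum_{i\le j}2^{i-j}\|Y^i\|\Bigr).\tag{5}$$

**Averaging over $u$ and $a$.** Let $G_i(a)=\mathbb E_u\sum_KF_a(K)$, where $K$ ranges over the level-$i$ $u$-cubes. Let $\bar G_i=\mathbb E_aG_i(a)$. Both quantities are nondecreasing in $i$ and lie in $[0,\frac32\mathrm{OPT}]$.

Split each summand of (4) into three terms:
$$c_a(N_R|_K)-F_a(K),\qquad c_a(N_{R'}|_K)-F_a(K),\qquad 2F_a(K)-F_{a+\theta e_p}(K)-F_{a-\theta e_p}(K).$$
The first two are nonnegative by the definition of $F_a$. The third is nonnegative because $F_a$ is concave in $a$.

Each $K$ lies in $O(1)$ boxes of levels $j$ and $j+1$. These boxes form $O(1)$ uniformly shifted partitions, of sides $2^{j+2}$ and $2^{j+3}$. So, summed over all cubes and all pairs of boxes, the first two terms have expectation $O(\bar G_{j+3}-\bar G_i)$.

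For the third term, fix the other coordinates of $a$, and write $G(z)$ for $G_i$ as a function of $a_p=z$. Then
$$\begin{aligned}
&\int_{-1/4}^{1/4}\bigl(2G(z)-G(z+\theta)-G(z-\theta)\bigr)\,dz\\
&\quad=\int_{-1/4}^{-1/4+\theta}\bigl(G(z)-G(z-\theta)\bigr)\,dz+\int_{1/4-\theta}^{1/4}\bigl(G(z)-G(z+\theta)\bigr)\,dz .
\end{aligned}$$
By Observation 3.1(c), this is at most $6\theta^2\,\mathrm{OPT}$. Combining these estimates with (4) and (5),
$$2^j\,\mathbb E[\mathrm{err}_j]=O\Bigl(\sum_{i\le j}2^{i-j}\Bigl(\frac{\bar G_{j+3}-\bar G_i}{\theta}+\theta\,\mathrm{OPT}\Bigr)\Bigr).$$

Now sum over $j<J$. An increment $\bar G_{l+1}-\bar G_l$ occurs only when $i\le l$ and $j\ge l-2$, and the weights $2^{i-j}$ of these pairs sum to $O(1)$. The total is therefore $O(1/\theta+\theta J)\,\mathrm{OPT}=O(\sqrt J)\,\mathrm{OPT}$. ∎

Apply Lemma 4.1 to $Z_0,\dots,Z_{J+1}$. We have $L_0|D|=O(M)$, and
$$\|Z_{J+1}-Z_J\|\le\mathrm{OPT}+\|Z_0\|+\sum_{j<J}\|Z_{j+1}-Z_j\|.$$
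By (3) and Lemma 5.3, the resulting online flow has expected length $O(\sqrt{\log M})B$. Lemmas 5.1 and 2.1 give the following.

**Theorem 5.4.** *In every normed space of fixed dimension, MBPMD has a randomized $O(\sqrt{\log m})$-competitive algorithm.*

## 6 Lower bound for MBPMD

This section shows that Theorem 4.2 is tight.

**Theorem 6.1.** *For every sufficiently large $\Delta$, there is a finite metric space of spread at most $\Delta$ on which every randomized algorithm for MBPMD has competitive ratio $\Omega(\frac{\log\Delta}{\log\log\Delta})$.*

*Proof.* Informally, the input shifts a box by one unit in a random direction, along one coordinate after another. The online algorithm pays for every shift. Under the $\ell_\infty$ norm, an offline algorithm performs all the shifts together for the price of one.

Formally, let $r\ge2$ be the largest integer with $r^r+1\le\Delta$, and put $n_i=r^i$. Let
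$$X=\prod_{i=1}^r\{0,\dots,n_i+1\},\qquad Q_0=\prod_{i=1}^r\{1,\dots,n_i\},\qquad V=|Q_0|,$$
with the $\ell_\infty$ distance. The spread of $X$ is $r^r+1$.

Choose independent uniform signs $\sigma_1,\dots,\sigma_r$, and let $Q_i=Q_{i-1}+\sigma_ie_i$. There are $r$ consecutive phases, and phase $i$ lasts $n_i$ time units. At its start, a positive request arrives at each point of $Q_i\setminus Q_{i-1}$, and a negative request arrives at each point of $Q_{i-1}\setminus Q_i$. Thus the new demand is $D_i=\mathbf 1_{Q_i}-\mathbf 1_{Q_{i-1}}$.

**The offline cost.** At time $0$, move one unit from every point of $Q_r$ to the corresponding point of $Q_0$. These moves have total length $V$. During phase $i<r$, the load is $\mathbf 1_{Q_i}-\mathbf 1_{Q_r}$, whose norm is at most
$$\sum_{l>i}2V/n_l\le4V/n_{i+1}.$$
From phase $r$ onward, the load is zero. Each phase therefore costs at most $4V/r$, and $\mathrm{OPT}\le5V$.

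**The online cost.** Fix a deterministic algorithm. Let $p$ be its signed vector of pending requests just before phase $i$. Define
$$g(x)=\sigma_i\bigl(x_i-\tfrac{n_i+1}2\bigr).$$
This function is 1-Lipschitz, and it satisfies $|g|\le n_i$ and $\langle g,D_i\rangle=V$.

Suppose that the matches made in phase $i$ have total distance $\kappa$. Throughout the phase, the pending vector $p'$ satisfies $\langle g,p'\rangle\ge V+\langle g,p\rangle-\kappa$. At least $\langle g,p'\rangle/n_i$ requests are waiting, and the phase lasts $n_i$ time units. So the waiting cost in the phase is at least $V+\langle g,p\rangle-\kappa$, and the total cost of the phase is at least $V+\langle g,p\rangle$.

Since $p$ is independent of $\sigma_i$, we have $\mathbb E\langle g,p\rangle=0$. Hence the expected cost over all phases is at least $rV$. By averaging, every randomized algorithm pays at least $rV$ in expectation on some input of this family. Its competitive ratio is therefore at least $r/5=\Omega(\frac{\log\Delta}{\log\log\Delta})$.

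Replicating all requests scales both estimates by the same factor, so the bound holds even if an additive constant is allowed. ∎
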